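\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage{amssymb}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Di{\Delta_\infty}
\def\dv{{\rm div\,}}
\def\Re{{\rm Re\,}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}

\numberwithin{equation}{section}

\begin{document}

\title[A division problem for the infinity Laplacian]
{A division problem for the infinity Laplacian of a polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine all real polynomials $u$ such that $\Di u$ is divisible by
$|\nabla u|^2-c$ for some constant $c$. For $c=0$ they are the polynomials in one
linear function and the polynomials in the squared distance to an affine subspace.
This was known when $u$ is homogeneous or has a radial leading form.
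We deduce a classification of the polynomial solutions of the normalized $p$-Poisson
equation and of the zero mean curvature equation in Minkowski space, and we show
that polynomial Willmore graphs and biharmonic graphs are hyperplanes in every
dimension. The main new step is a residue calculation at infinity.
\end{abstract}

\maketitle

\section{Introduction}

Let $u$ be a real polynomial in $\R^n$, and let
$$
G=|\nabla u|^2,\qquad
\Di u=\sum_{i,j}u_iu_ju_{ij}=\frac12\nabla u\cdot\nabla G .
$$
If $u$ solves the $p$-Laplace equation
\begin{equation}\label{plap}
G\Delta u+(p-2)\Di u=0
\end{equation}
for some $p\neq2$, then
\begin{equation}\label{memb}
\Di u\in (G),
\end{equation}
where $(G)$ is the polynomial ideal generated by $G$.
Lewis, \cite{Le}, asked whether \eqref{plap}, with $1<p<\infty$ and $p\ne2$, has any
homogeneous polynomial solution of degree at least two. After partial results in,
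e.g., \cite{Tk} and \cite{LV}, this question was recently answered in the negative
by means of the following theorem, \cite[Theorem~A]{AVY}. According to \cite{AVY},
it has also been proved by Li, Ma, and Zhu.

\smallskip
\noindent{\bf Theorem (Akman--Vogel--Yazici, Li--Ma--Zhu).}
{\it Let $u$ be a real homogeneous polynomial of degree $m\ge2$ that satisfies
\eqref{memb}. After an orthogonal change of coordinates, $u$ is a constant multiple
of $x_1^m$, or $m$ is even and $u$ is a constant multiple of
$(x_1^2+\cdots+x_r^2)^{m/2}$, where $2\le r\le n$.}
\smallskip

If an arbitrary polynomial satisfies \eqref{memb}, then so does its leading form.
This is enough to treat \eqref{plap} for $p>1$, since none of the forms in the
theorem is then a solution. These forms do occur, however, if $p=1$ or if the
equation has a right hand side, and then one must also understand the terms of lower
degree. For the leading form with $r=n$ this is done in \cite[Theorem~B]{AVY}:
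the polynomial is then radial about some point. In all the other cases the gradient
of the leading form vanishes on a real subspace of positive dimension, and a priori
the lower terms may depend on the variables along this subspace.
Our first result completes the classification.

\begin{thm}\label{main}
A real polynomial $u$ in $\R^n$ satisfies \eqref{memb} if and only if, after a rigid
motion,
$$
u=P(x_1)\qquad{\rm or}\qquad u=P(x_1^2+\cdots+x_r^2),\quad 2\le r\le n,
$$
where $P$ is a polynomial in one variable.
\end{thm}

\begin{ex}
The theorem has no local counterpart. If $u$ is the squared distance to any real
analytic submanifold, then $u$ is real analytic near it, and $G=4u$, so that
$\Di u=2G$. It is also essential that the coefficients are real. As noted in
\cite{AVY}, the polynomial $u=(x_1+ix_2)^{m-1}x_3$ has $\Di u=0$.
\end{ex}

\begin{cor}\label{poisson}
Let $u$ and $f$ be real polynomials. Assume that on some nonempty open set where
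$\nabla u\ne0$, either
\begin{equation}\label{norm}
\Delta u+(p-2)\frac{\Di u}{|\nabla u|^2}=f,\qquad p\neq2,
\end{equation}
or
\begin{equation}\label{unnorm}
\dv\big(|\nabla u|^{p-2}\nabla u\big)=f,\qquad p<2.
\end{equation}
Then $u$ is as in Theorem~\ref{main}.
\end{cor}

\begin{proof}
Let $h$ be the rational function on the left in \eqref{norm}. It is a polynomial if
and only if \eqref{memb} holds, so the first case is immediate. In the second case
$h=fG^{1-p/2}$. Unless $f=h=0$, we thus have $dh/h=df/f+(1-p/2)\,dG/G$.
The residue of the right hand side along any irreducible hypersurface in $\C^n$ is
nonnegative, so $h$ has no poles.
\end{proof}

For instance, the only polynomial solutions of the arrival time equation for mean
curvature flow, which is \eqref{norm} with $p=1$ and $f=-1$, are those given by
shrinking round spheres and cylinders. The Dirichlet problem for the equation
\eqref{unnorm}, with $f>0$ and zero boundary values on a bounded domain, is treated
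in \cite[Theorem~C]{AVY}. The corollary needs no boundary condition and no
assumption on the sign of $f$.

\smallskip
We next consider isotropic quasilinear equations with polynomial coefficients.

\begin{thm}\label{quasi}
Let $A$ and $B\neq0$ be real polynomials in one variable with no common complex zero,
and let $u$ be a real polynomial of degree $m\ge2$ such that
\begin{equation}\label{AB}
A(G)\Delta u+B(G)\Di u=0.
\end{equation}
Then, up to a constant factor, the equation is
$$
(G-c)\Delta u+(p-2)\Di u=0
$$
with $c\ge0$. Moreover, in suitable Euclidean coordinates
$(x,y)\in\R^r\times\R^{n-r}$, and for some $b\in\R^{n-r}$ with $|b|^2=c$, either
$$
r=1,\qquad p=1,\qquad u=P(x)+b\cdot y,
$$
or $r\ge2$, $m$ is even, and
$$
p=1-\frac{r-1}{m-1},\qquad u=C|x|^m+b\cdot y+C'.
$$
\end{thm}

\begin{ex}
The graph of $u$ has zero mean curvature in Minkowski space if
$$
(1-G)\Delta u+\Di u=0.
$$
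Entire spacelike solutions are affine by the theorem of Cheng and Yau, \cite{CY}.
If no causal type is prescribed, there are also the well-known solutions
$x_2+P(x_1)$. By Theorem~\ref{quasi} there are no other polynomial solutions, up to
rigid motions of $\R^n$.
\end{ex}

\begin{remark}
Theorem~\ref{quasi} implies that polynomial solutions of the minimal surface equation
are affine. We do not claim this special case as new, since it also follows from the
homogeneous classification together with Guo's description, \cite{Guo}, of the
tangent cone at infinity of a polynomial minimal graph.
\end{remark}

There are also consequences for equations of fourth order. If $M$ is a hypersurface
in $\R^{n+1}$, let $H$ be the sum of its principal curvatures, let $S$ be the sum of
their squares, and let $\Delta_M$ be the Laplace--Beltrami operator.

\begin{thm}\label{will}
Let $M$ be the graph of a real polynomial in $\R^n$, and assume that
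\begin{equation}\label{fourth}
\Delta_MH+\alpha HS+\beta H^3=c_0+c_1H+c_2H^2+c_3S
\end{equation}
on $M$, where the coefficients are real constants and $\alpha+\beta\le2$.
Then $M$ is a hyperplane.
\end{thm}

This covers the critical points of the Willmore energy $\int H^2$, for which
$\alpha=1$ and $\beta=-1/2$, and those of the Helfrich energy. It also covers
biharmonic hypersurfaces, for which $\alpha=-1$ and $\beta=0$, so Chen's conjecture
that biharmonic submanifolds of Euclidean space are minimal, \cite{Ch}, holds for
polynomial graphs of codimension one. For a Bernstein theorem for Willmore graphs in
$\R^3$ with square integrable curvature, see \cite{CL}.

\smallskip
All three theorems are derived from one division theorem. To state it, we say that a
real polynomial $u_0$ in $\R^r$ is {\it basic} if $u_0=\varphi(\rho)$ for a polynomial
$\varphi$ of degree at least two, where either $r=1$ and $\rho=x$, or $r\ge2$,
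$\rho=|x|$, and $\varphi$ is even. In both cases
\begin{equation}\label{basic}
|\nabla u_0|^2=(\varphi')^2,\qquad \Di u_0=\varphi''(\varphi')^2,\qquad
\Delta u_0=\varphi''+(r-1)\frac{\varphi'}{\rho},
\end{equation}
and $\varphi''$ is a nonzero polynomial in $x$ of lower degree than $(\varphi')^2$.

\begin{thm}\label{general}
Let $u$ be a real polynomial in $\R^n$ of degree at least two, and let $c\in\C$. Then
\begin{equation}\label{membc}
\Di u\in(G-c)
\end{equation}
in the ring of complex polynomials if and only if, in suitable Euclidean coordinates
$(x,y)\in\R^r\times\R^{n-r}$,
\begin{equation}\label{form}
u=u_0(x)+b\cdot y,
\end{equation}
where $u_0$ is basic, $b\in\R^{n-r}$, and $|b|^2=c$.
\end{thm}

Theorem~\ref{main} is the case $c=0$, the affine functions being trivial.
Notice that if $u$ has the form \eqref{form} with any $b$, then by \eqref{basic},
\begin{equation}\label{rem}
\Di u=\varphi''\,(G-c)+(c-|b|^2)\varphi''.
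\end{equation}
For such a $u$, therefore, \eqref{membc} holds precisely when $c=|b|^2$.

\begin{proof}[Proof of Theorem~\ref{quasi}]
Let $u_m$ be the leading form of $u$. At a point $z$ where $|u_m|$ is maximal on the
unit sphere we have $\nabla u_m=mu_mz$, and so $\Di u_m=m^3(m-1)u_m^3\ne0$.
Hence $\Di u$ has degree $3m-4>m-2$, and it follows that $A$ is not constant.

If $c$ is a zero of $A$, then $B(c)\ne0$, so \eqref{membc} holds. Thus $u$ has the
form \eqref{form}, and by \eqref{rem}, $c=|b|^2$ is the only zero of $A$. We may
assume that $A(s)=(s-c)^e$. With $G_0=(\varphi')^2$, the equation \eqref{AB} becomes
$$
G_0^{e-1}\Delta u_0+B(G_0+c)\varphi''=0.
$$
Since $G_0$ does not divide $\varphi''$, we must have $e=1$. A comparison of degrees
then shows that $B$ is a constant, say $p-2$. Hence
$(p-1)\varphi''+(r-1)\varphi'/\rho=0$, and the theorem follows by inspecting each
monomial of $\varphi$.
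\end{proof}

\begin{remark}
The homogeneous classification is the only nonclassical result that we use, but we
have also borrowed ideas from \cite{AVY}. That paper exploits the invariance of the
complex hypersurface $\{G=0\}$ under the gradient flow, and it treats the case $r=n$
by a weighted scaling. The last step in Lemma~\ref{real} below, where a null line is
followed to a real point, is a weighted version of the use of
\cite[Lemma~2.3]{AVY}. The new ingredient that makes this step available is
Lemma~\ref{lines}, which rests on a local form of the Euler--Jacobi residue formula.
\end{remark}

In Section~\ref{rot} we show that $u$ inherits the rotational symmetry of its leading
form. This reduces Theorem~\ref{general} to the leading form $x_1^m$, which is the
subject of Section~\ref{res}. Theorem~\ref{will} is proved in Section~\ref{curv}.

\section{Rotational symmetry of the lower order terms}\label{rot}

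From now on all polynomials are considered in $\C^n$, and $z\cdot z'=\sum z_jz_j'$ is
the bilinear product; thus $G=\nabla u\cdot\nabla u$. A vector $z$ is {\it null} if
$z\cdot z=0$. The Hermitian norm is denoted by $\|z\|$.

Let $\theta$ be a polynomial vector field and $f$ a nonzero polynomial. By the Leibniz
rule,
\begin{equation}\label{darboux}
f\mid\theta f\quad\Longleftrightarrow\quad
g\mid\theta g\ \text{ for each irreducible factor $g$ of $f$.}
\end{equation}

Let $r\ge2$, write the variables as $(x,y)\in\C^r\times\C^{n-r}$, and let
$Q=x\cdot x$. Recall that each polynomial has a unique expansion $\sum Q^jh_j(x,y)$
in which the $h_j$ are harmonic in $x$, and that this expansion respects the degrees
in $x$ and in $y$; see, e.g., \cite[Chapter~5]{ABR}. Since $Q$ is square free, it
follows that a harmonic polynomial in $x$ that vanishes on all null vectors is zero.

\begin{prop}\label{symm}
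Let $u$ be a real polynomial with leading form $Q^k$, $k\ge1$, and assume that
\eqref{membc} holds. After a real translation in $x$, $u$ is a polynomial in $Q$
and $y$.
\end{prop}

\begin{proof}
We have $u=F(Q,x,y)$, where
$$
F(\sigma,x,y)=\sigma^k+\sum_{j=0}^{k-1}\sigma^jh_j(x,y),
\qquad \deg h_j\le 2(k-j)-1,
$$
and the $h_j$ are harmonic in $x$. The translation $x\mapsto x+a$ adds
$2kQ^{k-1}a\cdot x$ to the part of $u$ of degree $2k-1$. We can therefore arrange that
the affine function $h_{k-1}$ is independent of $x$. Suppose that some $h_j$ still
depends on $x$; in particular $k\ge2$.

We first choose weights. For $0\le\lambda\le1$ consider the numbers
$$
\frac{i+\lambda l}{k-j},
$$
where $h_j$ has a nonzero component of degree $i$ in $x$ and degree $l$ in $y$.
Let $w_1(\lambda)$ be the largest of those with $i>0$, and let $w_0(\lambda)$ be the
largest of those with $i=0$, or zero if there are none. Then $w_0(1)<2$, $w_1(1)<2$,
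$w_0(\lambda)=\lambda w_0(1)$, and $w_1(0)>0$.
If $w_1(1)\ge w_0(1)$ we take $\lambda=1$. Otherwise we can, by continuity, take
$\lambda\in(0,1)$ such that $w_1(\lambda)=w_0(\lambda)$. In both cases
$w=w_1(\lambda)$ satisfies
\begin{equation}\label{weights}
w\ge w_0(\lambda),\qquad 0<w<2\lambda\le2.
\end{equation}
Give $\sigma$, $x$, $y$ the weights $w$, $1$, $\lambda$. All terms of $F$ then have
weight at most $kw$, and the sum $U$ of the terms of weight $kw$ depends on $x$.

Let $E=x\cdot\nabla_x$, and define
$$
\{F,\Phi\}=4\sigma F_\sigma\Phi_\sigma+2F_\sigma E\Phi+2\Phi_\sigma EF.
$$
The scalar product of the gradients of $F(Q,x,y)$ and $\Phi(Q,x,y)$ is obtained by
setting $\sigma=Q$ in
$$
\{F,\Phi\}+\nabla_xF\cdot\nabla_x\Phi+\nabla_yF\cdot\nabla_y\Phi.
$$
These three terms lower the total weight by $w$, $2$, and $2\lambda$, respectively.
In view of \eqref{weights}, $G-c$ and $2\Di u$ are thus obtained by setting
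$\sigma=Q$ in
$$
\{U,U\}+\cdots\qquad{\rm and}\qquad\{U,\{U,U\}\}+\cdots,
$$
where the dots stand for terms of weight less than $(2k-1)w$ and $(3k-2)w$,
respectively.

Fix $y_0\in\C^{n-r}$ and a null vector $\zeta\ne0$ in $\C^r$, and let
$$
V(\sigma,s)=U(\sigma,s\zeta,y_0),\qquad
\theta=(4\sigma V_\sigma+2sV_s)\frac{\partial}{\partial\sigma}
+2sV_\sigma\frac{\partial}{\partial s}.
$$
The polynomial $V$ is monic of degree $k$ in $\sigma$. Since $h_{k-1}$ is independent
of $x$,
\begin{equation}\label{degs}
\deg_\sigma V_s\le k-2.
\end{equation}
We claim that
$$
f=\theta V=4V_\sigma(\sigma V_\sigma+sV_s)
$$
divides $\theta f$. To see this, let $s\ne0$ and $R>0$, and substitute
$$
x=Rs\zeta+R^{w-1}\frac{\sigma\bar\zeta}{2s\|\zeta\|^2},\qquad y=R^\lambda y_0.
$$
Then $Q=R^w\sigma$, and $x/R\to s\zeta$ as $R\to\infty$. Hence
$$
R^{-(2k-1)w}(G-c)\to f,\qquad 2R^{-(3k-2)w}\Di u\to\theta f,
$$
locally uniformly in $\sigma$. By \eqref{membc} and Hurwitz' theorem, $f(\cdot,s)$
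divides $(\theta f)(\cdot,s)$ for each $s\ne0$. The leading coefficient of $f$ in
$\sigma$ is the constant $4k^2$, so the claim follows by division with remainder.

Let $g$ be an irreducible factor of $V_\sigma$. By \eqref{darboux} it divides
$\theta g$, and hence it divides $sV_sg_\sigma$. Since $g$ has positive degree in
$\sigma$, it must divide $V_s$. Thus $dV=0$ at each point where $V_\sigma=0$.
Near a generic value of $s$, the zeros of $V_\sigma(\cdot,s)$ are holomorphic
functions of $s$ with constant multiplicities. If $\tau(s)$ is such a zero, of
multiplicity $e$, then $V(\tau(s),s)$ is a constant $v$, so $V-v$ is divisible by
$(\sigma-\tau(s))^{e+1}$, and $V_s$ is divisible by $(\sigma-\tau(s))^e$.
Therefore $V_s(\cdot,s)$ has at least $k-1$ zeros, counted with multiplicity, and by
\eqref{degs}, $V_s=0$.

We conclude that $U(\sigma,x,y)-U(\sigma,0,y)$ vanishes whenever $x$ is null. As it is
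harmonic in $x$, it vanishes identically. This is a contradiction, since $U$ depends
on $x$.
\end{proof}

\section{A residue calculation at infinity}\label{res}

In this section $x$ is one variable and $y\in\C^{n-1}$.

\begin{prop}\label{flat}
Let $u$ be a real polynomial with leading form $x^m$, $m\ge2$, and assume that
\eqref{membc} holds. Then $u=P(x)+b\cdot y$.
\end{prop}

Suppose that this is false, and write
$$
u=x^m+\sum_{j=0}^{m-1}a_j(y)x^j,\qquad \deg a_j\le m-j-1.
$$
Then either $\deg a_0\ge2$ or some $a_j$ with $j\ge1$ is nonconstant. Hence the number
$w=\max_j\deg a_j/(m-j)$, where the maximum is taken over the nonzero $a_j$, satisfies
\begin{equation}\label{w}
\frac1m<w<1.
\end{equation}
As $R\to\infty$, the polynomials
$$
u_R(X,Y)=R^{-mw}u(R^wX,RY)
$$
converge to a real polynomial
$$
U(X,Y)=X^m+\sum_{j=0}^{m-2}A_j(Y)X^j.
$$
Each $A_j$ is zero or homogeneous of degree $(m-j)w$, and at least one of them is
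nonzero. There is no term $X^{m-1}$ because $a_{m-1}$ is constant. Thus
\begin{equation}\label{hom}
U(e^{w\tau}X,e^\tau Y)=e^{mw\tau}U(X,Y),\qquad\tau\in\C.
\end{equation}
We will study the hypersurface
$$
Z=\{(X,Y)\in\C^n;\ U_X(X,Y)=0\}.
$$
It is invariant under the action in \eqref{hom}, and
\begin{equation}\label{euler}
|X|\le C\|Y\|^w\quad{\rm and}\quad Y\cdot\nabla_YU=mwU\qquad{\rm on}\ Z.
\end{equation}
The inequality is the usual bound for the zeros of a polynomial in terms of its
coefficients, and the equality is obtained by differentiating \eqref{hom}.

The hypothesis \eqref{membc} is used only in the next lemma.

\begin{lma}\label{lines}
Let $(X_0,Y_0)\in Z$ and let $\eta=\nabla_YU(X_0,Y_0)$. Then $\eta$ is null, and for
all $t\in\C$,
$$
(X_0,Y_0+t\eta)\in Z\qquad{\rm and}\qquad U(X_0,Y_0+t\eta)=U(X_0,Y_0).
$$
\end{lma}

\begin{proof}
Outside a proper algebraic subset of $\C^{n-1}$, the zeros of $U_X(\cdot,Y)$ are
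locally holomorphic functions of $Y$ with constant multiplicities. The points of $Z$
over such $Y$ are dense in $Z$, and the assertions are preserved under limits. We may
therefore assume that $X_0=\xi(Y_0)$, where $\xi$ is such a holomorphic zero, of
multiplicity $\mu$, say. Let
$$
v(Y)=U(\xi(Y),Y),\qquad\text{so that}\qquad\nabla v(Y)=(\nabla_YU)(\xi(Y),Y).
$$
Choose a closed disk $D$ centered at $X_0$ and a closed ball $B$ centered at $Y_0$
such that, for $Y\in B$, $\xi(Y)$ lies in the interior of $D$ and is the only zero of
$U_X(\cdot,Y)$ in $D$.

Let $\epsilon=R^{w-1}$, which tends to zero as $R\to\infty$. In the coordinates
$(X,Y)$, the polynomial $G-c$ and the vector field $\nabla u$ are constant multiples of
$$
\Gamma_R=(\partial_Xu_R)^2+\epsilon^2\,\nabla_Yu_R\cdot\nabla_Yu_R-cR^{-2(m-1)w}
$$
and
$$
W_R=\epsilon^{-2}(\partial_Xu_R)\frac{\partial}{\partial X}+\nabla_Yu_R\cdot\nabla_Y.
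$$
By \eqref{membc}, $\Gamma_R$ divides $W_R\Gamma_R$, so a trajectory of $W_R$ that
starts in $\{\Gamma_R=0\}$ stays there. Moreover $\Gamma_R\to U_X^2$ locally
uniformly. For large $R$ and $Y\in B$, the polynomial $\Gamma_R(\cdot,Y)$ thus has
exactly $2\mu$ zeros in $D$, counted with multiplicity, and they tend to $\xi(Y)$
uniformly in $Y$.

Take any zero of $\Gamma_R(\cdot,Y_0)$ in $D$, and let $(X_R(t),Y_R(t))$ be the
complex trajectory of $W_R$ for which $X_R(0)$ is this zero and $Y_R(0)=Y_0$.
Although $W_R$ is unbounded as $R\to\infty$, we claim that the trajectory is defined,
with values in $D\times B$, in a disk $|t|<\delta$ that is independent of $R$ for
large $R$. Let $L>0$ be a bound for $\|\nabla_Yu_R\|$ on $D\times B$ for $R\ge1$, and
choose $\delta$ so that $L\delta$ is half the radius of $B$. Suppose that the
trajectory is defined and lies in $D\times B$ for $|t|<\delta'\le\delta$. Then
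$\|Y_R(t)-Y_0\|\le L\delta$, and $X_R(t)$ is close to $\xi(Y_R(t))$ since it is a zero
of $\Gamma_R(\cdot,Y_R(t))$. Hence the trajectory stays in a compact subset of the
interior of $D\times B$, and so it extends to a larger disk with values in
$D\times B$. This proves the claim.

By Montel's theorem these trajectories form a normal family. Each limit
$(X(t),Y(t))$ as $R\to\infty$ satisfies
\begin{equation}\label{limit}
X=\xi(Y),\qquad Y'=\nabla v(Y),\qquad Y(0)=Y_0.
\end{equation}
These conditions determine the limit. Thus the trajectories converge, together with
all their derivatives, and the limit is the same for every choice of the initial
zeros.

On a trajectory $\partial_Xu_R=\epsilon^2X_R'$, so the equation $\Gamma_R=0$ can be
written
$$
\epsilon^2(X_R')^2+Y_R'\cdot Y_R'=cR^{2-2mw}.
$$
By \eqref{w} the right hand side tends to zero, and hence $\eta\cdot\eta=0$. The same
argument applies at all nearby points, so $\nabla v\cdot\nabla v=0$. Differentiating
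this identity and using \eqref{limit}, we find that $Y''=0$. Consequently
\begin{equation}\label{straight}
Y(t)=Y_0+t\eta,\qquad \nabla v(Y(t))=\eta,\qquad v(Y(t))=v(Y_0).
\end{equation}

We now show that $\gamma=X''(0)$ vanishes. Along a trajectory,
$$
X_R''=\epsilon^{-2}W_R(\partial_Xu_R)=\frac{1}{2\epsilon^4}\,\partial_X\Gamma_R.
$$
At each zero of $\Gamma_R(\cdot,Y_0)$ in $D$ we therefore have
$$
\partial_X\Gamma_R=2\epsilon^4(\gamma+o(1)).
$$
If $\gamma\ne0$, then for large $R$ these $2\mu$ zeros are simple, and the residue
theorem gives
\begin{equation}\label{residue}
\frac1{2\pi i}\int_{\partial D}\frac{dX}{\Gamma_R(X,Y_0)}
=\frac{1}{\epsilon^4}\Big(\frac\mu\gamma+o(1)\Big).
\end{equation}
The left hand side is bounded, since $\Gamma_R(\cdot,Y_0)$ tends to
$U_X(\cdot,Y_0)^2$, which has no zeros on $\partial D$. The right hand side is
unbounded. Thus $\gamma=0$.

In view of \eqref{straight}, the same conclusion at the points $Y_0+t\eta$ shows that
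$X''(t)=0$ for small $t$, so $X(t)=X_0+\kappa t$ for some $\kappa$. Since $U_X$ and
$U$ are polynomials, the whole line $(X_0+\kappa t,Y_0+t\eta)$, $t\in\C$, lies in $Z$,
and $U$ is constant on it. Finally, as $w<1$, the inequality in \eqref{euler} forces
$\kappa=0$.
\end{proof}

\begin{lma}\label{real}
If $(X,Y)\in Z$ and $Y$ is a real unit vector, then $U(X,Y)=0$.
\end{lma}

\begin{proof}
These points form a compact set. Let $(X_0,Y_0)$ be one at which $|U|$ is maximal,
and assume that $v_0=U(X_0,Y_0)\ne0$. Let $\eta=\nabla_YU(X_0,Y_0)$.

Take a real unit vector $e$ orthogonal to $Y_0$, and let $Y(s)=Y_0\cos s+e\sin s$.
For small $s\ge0$ there is a zero $X(s)$ of $U_X(\cdot,Y(s))$, given by a convergent
Puiseux series, with $X(0)=X_0$. The function $U(X(s),Y(s))$ is continuous, and for
$s>0$ its derivative is $\nabla_YU\cdot Y'(s)$. Hence
$$
U(X(s),Y(s))=v_0+s\,\eta\cdot e+o(s).
$$
By the maximality, $\Re(\eta\cdot e/v_0)\le0$, and since $e$ can be replaced by $-e$,
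we have equality. Furthermore $\eta\cdot Y_0=mwv_0$ by \eqref{euler}. It follows that
$$
\eta=mwv_0(Y_0+iY_1),
$$
where $Y_1$ is real and orthogonal to $Y_0$. Since $\eta$ is null, $|Y_1|=1$.

For real $\vartheta$, let $Y^\vartheta=Y_0\cos\vartheta-Y_1\sin\vartheta$. Then
$$
e^{i\vartheta}Y^\vartheta=Y_0+\frac{e^{2i\vartheta}-1}{2}(Y_0+iY_1)
$$
lies on the line $Y_0+\C\eta$. By Lemma~\ref{lines}, the point
$(X_0,e^{i\vartheta}Y^\vartheta)$ belongs to $Z$, and $U=v_0$ there. By \eqref{hom},
the point $(e^{-iw\vartheta}X_0,Y^\vartheta)$ also belongs to $Z$, and $|U|=|v_0|$
there. Since $w>0$, we can choose $\vartheta$ so that the latter point is real.
At this point $\nabla_YU$ is real, and it is null by Lemma~\ref{lines}, so it is zero.
Now \eqref{euler} gives $U=0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{flat}]
Let $Y$ be a real unit vector. By Lemma~\ref{real}, all the $m-1$ zeros of
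$U_X(\cdot,Y)$ are zeros of $U(\cdot,Y)$. If the latter polynomial has $d$ distinct
zeros, then they account for exactly $m-d$ zeros of its derivative, so $d=1$. As there
is no term $X^{m-1}$, we get $U(X,Y)=X^m$. Thus all the forms $A_j$ vanish on the real
unit sphere, although one of them is nonzero. This contradiction proves the
proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
In view of \eqref{rem}, it is enough to show that \eqref{membc} implies \eqref{form}
for some $b$. We may assume that $n\ge2$. Let $u_m$ be the leading form of $u$. Since
it is real, $G-c$ has degree $2m-2$ and leading form $|\nabla u_m|^2$. Hence
$\Di u=K(G-c)$ with $\deg K\le m-2$, and the terms of degree $3m-4$ show that $u_m$
satisfies \eqref{memb}. We may multiply $u$ by a nonzero real constant if we change
$c$ accordingly. By the homogeneous classification, we can thus assume that
$u_m=x_1^m$ or that $u_m=(x_1^2+\cdots+x_r^2)^{m/2}$ with $r\ge2$.

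The first case is Proposition~\ref{flat}. In the second case, Proposition~\ref{symm}
gives $u=F(x\cdot x,y)$ after a translation. On the subspace $x_2=\cdots=x_r=0$, the
derivatives of $u$ with respect to $x_2,\ldots,x_r$ vanish. Therefore the restrictions
of $G$ and $\Di u$ to this subspace are the corresponding expressions for
$F(x_1^2,y)$. The latter polynomial thus satisfies \eqref{membc}, and its leading form
is $x_1^m$. By Proposition~\ref{flat}, $F(x_1^2,y)=\varphi(x_1)+b\cdot y$, where
$\varphi$ is necessarily even. Hence $u=\varphi(|x|)+b\cdot y$.
\end{proof}

\section{Poles of the mean curvature}\label{curv}

The mean curvature of a polynomial graph is an algebraic function on $\C^n$ whose
singularities lie on the zero set of $N=1+G$. We show that \eqref{fourth} can hold
only if this set is invariant under the vector field $W=\nabla u\cdot\nabla$.

\begin{proof}[Proof of Theorem~\ref{will}]
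Let $M$ be the graph of $u$. Its principal curvatures are the eigenvalues of the matrix
$$
\partial_i\big(N^{-1/2}u_j\big)=N^{-1/2}\Big(u_{ij}-\frac{N_iu_j}{2N}\Big).
$$
Since $\sum_ju_{ij}u_j=N_i/2$, we get
\begin{equation}\label{H}
H=N^{-1/2}\Big(\Delta u-\frac{WN}{2N}\Big)
\end{equation}
and
\begin{equation}\label{S}
S=\frac1N\Big(\sum_{i,j}u_{ij}^2-\frac{\nabla N\cdot\nabla N}{2N}
+\frac{(WN)^2}{4N^2}\Big).
\end{equation}
Moreover,
\begin{equation}\label{LB}
\Delta_MH=N^{-1/2}\dv\big(N^{1/2}\nabla H\big)
-N^{-1/2}\dv\big(N^{-1/2}(WH)\nabla u\big).
\end{equation}
The identity \eqref{fourth} persists when $N^{1/2}$ is continued analytically in the
connected set $\C^n\setminus\{N=0\}$.

Suppose that $N$ has an irreducible factor $g$, of multiplicity $k$, that does not
divide $Wg$. Choose a point where $g=0$, $Wg\ne0$, and $N/g^k\ne0$. Let us say that a
possibly multivalued function $\psi$ has order $d$ if, near this point, it is $g^{-d}$
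times a nonvanishing holomorphic function. If $d\neq0$, then
\begin{equation}\label{order}
W\psi=-d\,\frac{Wg}{g}\,\psi\,(1+O(g)),
\end{equation}
and $W\psi$ has order $d+1$.

The function $T=N^{-1/2}(Wg)/g$ has order $s=1+k/2$. By \eqref{H} and \eqref{S},
$$
H=-\frac k2\,T\,(1+O(g)),\qquad S=\frac{k^2}{4}\,T^2(1+O(g)).
$$
Thus $H$ has order $s$, and $N^{-1/2}WH$ has order $2s$. The first term on the right
in \eqref{LB} is $O(|g|^{-s-2})$, and $s+2=3s-k$. Applying \eqref{order} twice to the
second term, we obtain
$$
\Delta_MH=-2s^2T^2H\,(1+O(g)).
$$
The left hand side of \eqref{fourth} is therefore
$$
\Big((\alpha+\beta)\frac{k^2}4-\frac{(k+2)^2}{2}+O(g)\Big)T^2H.
$$
Since $\alpha+\beta\le2$, it has order $3s$. This is impossible, because the right
hand side of \eqref{fourth} is $O(|g|^{-2s})$.

By \eqref{darboux} we conclude that $N$ divides $WN=2\Di u$, which is \eqref{membc}
with $c=-1$. Since $|b|^2=-1$ has no real solution, Theorem~\ref{general} shows that
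$u$ is affine.
\end{proof}

\def\listing#1#2#3{{\sc #1}:\ {\it #2},\ #3.}

\end{document}
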